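\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm,amscd}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Q{{\mathbf Q}}
\def\PP{{\mathbf P}}
\def\AA{{\mathbf A}}
\def\CA{{\mathcal A}}
\def\CB{{\mathcal B}}
\def\CL{{\mathcal L}}
\def\CR{{\mathcal R}}
\def\CO{{\mathcal O}}
\def\CX{{\mathcal X}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title[Specialisation of formal multiple polylogarithms]{Specialisation and residues for formal multiple polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To an infinite field $F$, Charlton, Matveiakin, Radchenko and Rudenko \cite{CMRR} attach a Lie coalgebra $\CL(F)$ of formal multiple polylogarithms, an elementary candidate for the Lie coalgebra of mixed Tate motives over $F$. Its relations are defined by induction on the weight. They specialise these relations from $F(s)$ to $F$, and they ask whether the same can be done for every discrete valuation.

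We show that the answer is yes, for valuations of any rank and any residue characteristic. This yields residue morphisms between the associated complexes, and shows that identities and depth reductions survive reduction modulo every prime. We also show that an element with vanishing cobracket over the function field of a regular scheme has canonical values at the points of that scheme, compatibly with pull-backs.
\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be an infinite field. Since the functional equations of the polylogarithm $Li_n$ are not known explicitly for general $n$, Goncharov \cite{Gon} defined his groups $\CB_n(F)$ by a rule: a one-parameter family with vanishing coboundary is declared to be constant. Applying the same rule to multiple polylogarithms, Charlton, Matveiakin, Radchenko and Rudenko \cite{CMRR} obtain a graded Lie coalgebra $\CL(F)$, which they denote $\CL^{\mathrm f}(F)$. Its Chevalley--Eilenberg complex is expected to compute the rational motivic cohomology of $F$, and it provides the framework for recent work on depth reduction \cite{CRR}.

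Such a theory should be compatible with passing from a valued field $K$ to its residue field $k$. In \cite[\S2.2]{CMRR} a specialisation map is defined on generators for every discrete valuation, and is shown to commute with the cobracket. It is shown to respect the relations when $K=F(s)$ and the valuation comes from an $F$-rational point. The general case is posed as a question in \cite[\S2.3]{CMRR}:

\smallskip
{\em Is the specialisation $\CL_n(K)\to\CL_n(k)$ well defined for an arbitrary discrete valuation on $K$?}
\smallskip

\noindent For an earlier variant of $\CL$ this property is stated in \cite[Rem.~2.2]{MR}, with a reference to the compatibility with the cobracket. That compatibility by itself shows only that the image of a relation has vanishing cobracket, not that it vanishes.

The difficulty is that a relation over $K$ is the difference of two members of a family depending on a parameter $t$, and that specialising $t$ does not commute with specialising $K$. For $K=F(s)$ one can move the value of $s$ to a point where the two operations do commute, and this is the method of \cite{CMRR}. No such deformation is available for a $p$-adic valuation, or for a general divisor on a variety.

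We answer the question affirmatively in Theorem~\ref{main}, for all valuations. We keep the valuation fixed and replace the parameter line by a chain of lines over the residue field, read off from a Newton polygon. Each line contributes one relation, and the terms at the nodes cancel in pairs. Chains of rational curves are used in the same way in the specialisation of $R$-equivalence by Koll\'ar \cite{Kol} and Madore \cite{Mad}.

In \S\ref{applications} we construct residues, compare $\CL(F)$ with $\CL(F')$ for certain extensions $F'/F$, and evaluate closed elements on regular schemes. The reduction to dimension two in the last part is modelled on the treatment of cycle modules by Rost \cite{Ros} and of unramified sheaves by Morel \cite{Mor}. Our method does not give transfers, nor the injectivity of $\CL(F)\to\CL(F')$ for algebraic extensions.

A different candidate for the motivic Lie coalgebra, defined through the homology of general linear groups, has been introduced by Kupers, Rudenko and Sierra \cite{KRS}. We do not use it.

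\section{Towards a morphism of Lie coalgebras}
\noindent
{\bf Notation.} All vector spaces are over $\Q$, and $F^\times_\Q=F^\times\otimes\Q$. Following \cite[\S2.1]{CMRR}, for $n\ge1$ let $\CA_n(F)$ be the vector space on the tuples $(x_0,\dots,x_n)\in F^{n+1}$, subject to the following relations.
\begin{enumerate}
\item A tuple is invariant under cyclic permutation, and under adding the same element of $F$ to all entries.
\item For $n\ge2$, it is invariant under multiplying all entries by an element of $F^\times$.
\item For $n=1$ and $x,y\in F^\times$, we have $(0,x)+(0,y)=(0,xy)$.
\item We have $(0,0,\dots,0)=(1,0,\dots,0)=0$.
\end{enumerate}
It is shown there that $\CA_1(F)=F^\times_\Q$, with $(x,y)$ corresponding to $y-x$ when $x\ne y$, and that
\begin{equation}\label{cobracket}
\delta(x_0,\dots,x_n)=\sum_{j=0}^n\sum_{i=1}^{n-1}(x_j,x_{j+1},\dots,x_{j+i})\wedge(x_j,x_{j+i+1},\dots,x_{j+n}),
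\end{equation}
with indices modulo $n+1$, makes $\CA(F)=\bigoplus_n\CA_n(F)$ a Lie coalgebra.

For $n\ge2$ and a non-zero vector $a=(a_1,\dots,a_n)\in F^n$ we abbreviate
$$\langle a\rangle=(0,a_1,\dots,a_n).$$
These elements span $\CA_n(F)$, and $\langle a\rangle$ depends only on the point $[a]\in\PP^{n-1}(F)$.

Let $K$ and $F$ be infinite fields. A {\em place} $\varphi$ from $K$ to $F$ consists of a valuation $\nu$ on $K$, with ring $\CO$ and residue field $k$, together with an embedding $k\subset F$. We write $\bar x\in F$ for the image of $x\in\CO$, and $\Gamma=\nu(K^\times)$ for the value group. The valuation may have any rank. It may also be trivial, so that field embeddings are places. For a vector $a\in K^n$ we put $\nu(a)=\min_i\nu(a_i)$. The {\em reduction} of a point $[a]\in\PP^{n-1}(K)$ is the point $[\,\overline{a/b}\,]\in\PP^{n-1}(F)$, where $b\in K^\times$ satisfies $\nu(b)=\nu(a)$.

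\subsection{Defining the specialisation maps}
Given a place $\varphi$, we want to construct the lower arrow in the diagram
\begin{equation}\label{square}
\begin{CD}
\CA(K) @>{\Sp_\varphi}>> \CA(F)\\
@VVV @VVV\\
\CL(K) @>{\Sp_\varphi}>> \CL(F).
\end{CD}
\end{equation}
We first describe the other three.

\subsubsection{The map in weight one}
Choose a linear map $\alpha:K^\times_\Q\to F^\times_\Q$ with $\alpha(x)=\bar x$ for $x\in\CO^\times$. This is possible because $\CO^\times_\Q$ is a subspace of $K^\times_\Q$. In weight one we put $\Sp_\varphi=\alpha$. For a discrete valuation with uniformiser $\pi$, the map of \cite{CMRR} is the one for which $\alpha$ kills $\pi$.

\subsubsection{The map in higher weight}
Let $n\ge2$. If the $x_i$ are not all equal, choose $b\in K^\times$ with $\nu(b)=\min_{i,j}\nu(x_i-x_j)$ and put
$$\Sp_\varphi(x_0,\dots,x_n)=\big(0,\ \overline{(x_1-x_0)/b},\ \dots,\ \overline{(x_n-x_0)/b}\,\big).$$
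Constant tuples are sent to zero. Changing $b$ rescales the result, and subtracting $x_j$ instead of $x_0$ translates it. Hence the relations of $\CA_n(K)$ are respected. In short, $\Sp_\varphi\langle a\rangle$ is the generator given by the reduction of $[a]$. It follows that in weights $\ge2$ these maps are compatible with composition of places.

\begin{lem}\label{commutes}
We have $\delta\circ\Sp_\varphi=(\bigwedge^2\Sp_\varphi)\circ\delta$. The same holds if $\CA_1(F)$ is enlarged to a vector space $W\supset F^\times_\Q$, with $\delta(W)=0$, and $\alpha$ is allowed to take values in $W$.
\end{lem}
\noindent (See the Appendix for the proof.)

\subsubsection{The relations}
Write $\Sp_{t\to c}$ for the specialisation at the place from $F(t)$ to $F$ given by $c\in\PP^1(F)$. Subspaces $\CR_n(F)\subset\CA_n(F)$ and quotients $\CL_n(F)=\CA_n(F)/\CR_n(F)$ are defined for all infinite fields at once, by induction on $n$. One puts $\CR_1(F)=0$. For $n\ge2$, call $R\in\CA_n(F)$ {\em closed} if $\delta R$ vanishes in $\bigwedge^2\CL(F)$, that is, if
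\begin{equation}\label{closed}
\delta R\in\sum_{i=1}^{n-1}\CR_i(F)\wedge\CA_{n-i}(F).
\end{equation}
Then $\CR_n(F)$ is spanned by the elements
$$\Sp_{t\to0}R-\Sp_{t\to\infty}R,\qquad R\in\CA_n(F(t))\ \text{ closed}.$$
A change of the coordinate $t$ shows that any two distinct points of $\PP^1(F)$ may be used in place of $0$ and $\infty$; the points used in \cite{CMRR} are $0$ and $1$. By \cite[\S2.3]{CMRR} the cobracket descends to $\CL(F)$.

{\em Finite fields.} In \cite{CMRR} one puts $\CL(k)=0$ for a finite field $k$, so the question concerns only infinite residue fields. Our places do allow $k$ to be finite, provided it is embedded in an infinite field $F$.

\subsection{Relating the specialisations}
The following example shows what has to be repaired. Let $\pi$ be a uniformiser, let $c$ be a unit, and consider $\langle\pi+t,\ c\pi+t\rangle\in\CA_2(K(t))$. Setting $t=0$ and then reducing gives $\langle1,\bar c\rangle$, while the opposite order gives $\langle1,1\rangle$. In the coordinate $u=t/\pi$ the family reduces to $\langle1+u,\ \bar c+u\rangle$, which joins these two elements. We now find such intermediate lines in general.

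\subsubsection{One line for each slope}
For $\gamma\in\Gamma\otimes\Q$, let $\nu_\gamma$ be the Gauss valuation on $K(t)$ given on polynomials by
$$\nu_\gamma\Big(\sum_ja_jt^j\Big)=\min_j\big(\nu(a_j)+j\gamma\big).$$
Let $e$ be the order of $\gamma$ in $(\Gamma\otimes\Q)/\Gamma$. Choose $c\in K^\times$ with $\nu(c)=e\gamma$, and let $u$ be the residue class of $t^e/c$.

For a non-zero polynomial $f=\sum_ja_jt^j$ with {\em vector} coefficients $a_j\in K^n$, let $J_f(\gamma)$ be the set of those $j$ with $a_j\ne0$ for which $\nu(a_j)+j\gamma$ is minimal.

\begin{lem}\label{line}
The residue field of $\nu_\gamma$ is the rational function field $k(u)$, so $\nu_\gamma$ gives a place $\varphi_\gamma$ from $K(t)$ to $F(u)$. Let $n\ge2$ and let $f$ be as above. If $j_-$ and $j_+$ are the smallest and the largest element of $J_f(\gamma)$, then
$$\Sp_{u\to0}\Sp_{\varphi_\gamma}\langle f\rangle=\Sp_\varphi\langle a_{j_-}\rangle,\qquad
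\Sp_{u\to\infty}\Sp_{\varphi_\gamma}\langle f\rangle=\Sp_\varphi\langle a_{j_+}\rangle .$$
\end{lem}

\begin{proof}
Choose $b\in K^\times$ with $\nu(b)=\nu(a_{j_-})$. For $j\in J_f(\gamma)$ we have
$$(j-j_-)\gamma=\nu(a_{j_-})-\nu(a_j)\in\Gamma.$$
So $j-j_-=em_j$ for an integer $m_j\ge0$, and the vector $a_jc^{m_j}/b$ has valuation zero. The terms of $f/(bt^{j_-})$ with $j\notin J_f(\gamma)$ have positive valuation. Therefore the residue of $f/(bt^{j_-})$ is
\begin{equation}\label{initial}
\sum_{j\in J_f(\gamma)}\overline{a_jc^{m_j}/b}\ \,u^{m_j},
\end{equation}
and the coefficient of $u^{m_j}$ is a non-zero vector representing the reduction of $[a_j]$.

Applying this to $f=(p,q)$, where $\nu_\gamma(p/q)=0$, we see that the residue of $p/q$ lies in $k(u)$. A polynomial in $t^e/c$ with coefficients in $\CO$, one of them a unit, has valuation zero. Hence $u$ is transcendental over $k$, which proves the first claim. For the second, note that $\Sp_{u\to0}$ selects the lowest coefficient of \eqref{initial} and $\Sp_{u\to\infty}$ the highest.
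\end{proof}

\subsubsection{Joining the lines}
\begin{prop}\label{chain}
Let $n\ge2$ and $R\in\CA_n(K(t))$. There are $\gamma_1>\dots>\gamma_r$ in $\Gamma\otimes\Q$ such that the elements $R_s=\Sp_{\varphi_{\gamma_s}}R\in\CA_n(F(u))$ satisfy
\begin{equation}\label{telescope}
\Sp_\varphi\big(\Sp_{t\to0}R-\Sp_{t\to\infty}R\big)=\sum_{s=1}^r\big(\Sp_{u\to0}R_s-\Sp_{u\to\infty}R_s\big)
\end{equation}
in $\CA_n(F)$.
\end{prop}

\begin{proof}
After clearing denominators, $R$ is a finite combination of generators $\langle f\rangle$ with $f=\sum_ja_jt^j$ a polynomial vector. For each such $f$ and each pair $j<l$ with $a_j,a_l\ne0$, put
$$\gamma_{jl}=\frac{\nu(a_j)-\nu(a_l)}{l-j}.$$
Then $(\nu(a_l)+l\gamma)-(\nu(a_j)+j\gamma)$ has the same sign as $\gamma-\gamma_{jl}$. Let $\gamma_1>\dots>\gamma_r$ be a non-empty list containing all the $\gamma_{jl}$, for all the $f$. By linearity it suffices to check \eqref{telescope} for a single $f$. Below, all indices refer to non-zero coefficients of $f$.

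\smallskip
1. {\em The first end.} Let $j$ be the smallest index. Since $\gamma_1\ge\gamma_{jl}$ for all $l>j$, we have $j=\min J_f(\gamma_1)$. By Lemma~\ref{line},
$$\Sp_{u\to0}R_1=\Sp_\varphi\langle a_j\rangle=\Sp_\varphi\Sp_{t\to0}\langle f\rangle.$$

\smallskip
2. {\em The nodes.} Let $s<r$ and $j=\max J_f(\gamma_s)$. For $l>j$ we have $\gamma_s>\gamma_{jl}$, and so $\gamma_{s+1}\ge\gamma_{jl}$, because $\gamma_{jl}$ is on the list. For $l<j$ we have $\gamma_s\le\gamma_{lj}$, and so $\gamma_{s+1}<\gamma_{lj}$. Together these inequalities say that $j=\min J_f(\gamma_{s+1})$. By Lemma~\ref{line},
$$\Sp_{u\to\infty}R_s=\Sp_\varphi\langle a_j\rangle=\Sp_{u\to0}R_{s+1}.$$

\smallskip
3. {\em The last end.} Let $l$ be the largest index. Since $\gamma_r\le\gamma_{jl}$ for all $j<l$, we have $l=\max J_f(\gamma_r)$, and
$$\Sp_{u\to\infty}R_r=\Sp_\varphi\langle a_l\rangle=\Sp_\varphi\Sp_{t\to\infty}\langle f\rangle.$$

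\smallskip
The inner terms on the right of \eqref{telescope} cancel by 2. The two remaining terms give the left hand side by 1 and 3.
\end{proof}

\subsubsection{Completing the square}
\begin{thm}\label{main}
For every place $\varphi$ from $K$ to $F$ and every $n\ge1$ we have
$$\Sp_\varphi\CR_n(K)\subset\CR_n(F).$$
Hence $\Sp_\varphi$ induces a morphism of graded Lie coalgebras $\CL(K)\to\CL(F)$ making \eqref{square} commute. In particular, the specialisation map of \cite{CMRR} is well defined for every discrete valuation.
\end{thm}

\begin{proof}
We use induction on $n$, for all places and all choices of $\alpha$ simultaneously. For $n=1$ there is nothing to prove. Let $n\ge2$, let $R\in\CA_n(K(t))$ be closed, and take $R_1,\dots,R_r$ as in Proposition~\ref{chain}. By Lemma~\ref{commutes},
$$\delta R_s=\big({\textstyle\bigwedge^2}\Sp_{\varphi_{\gamma_s}}\big)(\delta R).$$
Condition \eqref{closed} involves only relations of weight less than $n$. So the induction hypothesis, applied to the place $\varphi_{\gamma_s}$ from $K(t)$ to $F(u)$, shows that each $R_s$ is closed. Every summand on the right of \eqref{telescope} therefore lies in $\CR_n(F)$, and so does the left hand side. This proves the inclusion. The induced map respects the cobracket by Lemma~\ref{commutes}.
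\end{proof}

The Hopf algebra of formal multiple polylogarithms is by definition the universal coenveloping coalgebra of $\CL(F)$. So every place, with a choice of $\alpha$, also gives a morphism of these Hopf algebras.

\begin{rem}
Specialisation maps on the classical groups $\CB_n$ enter Goncharov's construction of residues in \cite{Gon}. The argument above applies to them as well. Their generators are indexed by $\PP^1(F)$, and Proposition~\ref{chain} uses only that the generators are points of a projective space which specialise by reduction.
\end{rem}

\section{Residues, depth and the values of closed elements}\label{applications}

\subsection{Residues}
Let $C(F,n)$ be the weight $n$ part of $\bigwedge^\bullet\CL(F)$, with the differential $d$ which extends $\delta$ as a graded derivation:
$$C(F,n):\qquad \CL_n(F)\longrightarrow\big({\textstyle\bigwedge^2}\CL(F)\big)_n\longrightarrow\cdots\longrightarrow{\textstyle\bigwedge^n}F^\times_\Q .$$

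\begin{thm}\label{residue}
Let $\nu$ be a discrete valuation on $K$ with infinite residue field $k$. There is a unique linear map $\partial_\nu:C(K,n)\to C(k,n-1)$, lowering the degree by one, such that
\begin{align*}
\partial_\nu(\pi\wedge\xi_1\wedge\dots\wedge\xi_r)&=\Sp_\nu\xi_1\wedge\dots\wedge\Sp_\nu\xi_r,\\
\partial_\nu(\xi_1\wedge\dots\wedge\xi_r)&=0,
\end{align*}
whenever $\pi$ is a uniformiser and each $\xi_i$ is a unit or has weight $\ge2$. It satisfies $\partial_\nu\circ d=-d\circ\partial_\nu$.
\end{thm}

\begin{proof}
The displayed elements span $C(K,n)$, which gives uniqueness. Fix $\pi$, put $W=k^\times_\Q\oplus\Q\theta$, and let $\alpha$ send $\pi$ to $\theta$ and each unit to its residue. There are no relations in weight one, so Lemma~\ref{commutes} and Theorem~\ref{main} give a morphism of Lie coalgebras $\CL(K)\to\CL(k)\oplus\Q\theta$. It induces a morphism of complexes
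$${\textstyle\bigwedge^\bullet}\CL(K)\longrightarrow{\textstyle\bigwedge^\bullet}\CL(k)\ \oplus\ \theta\wedge{\textstyle\bigwedge^\bullet}\CL(k).$$
Let $\partial_\nu$ be the coefficient of $\theta$. It has the stated values for $\pi$, and hence for every uniformiser, since any two differ by a unit. Finally, $d$ preserves the first summand and $d(\theta\wedge\beta)=-\theta\wedge d\beta$.
\end{proof}

In the top degree, $\partial_\nu:\bigwedge^nK^\times_\Q\to\bigwedge^{n-1}k^\times_\Q$ lifts the residue in Milnor $K$-theory.

\subsection{Depth and field extensions}
An element of $\CL_n(F)$, $n\ge2$, has {\em depth $\le m$} if it is a combination of tuples with at most $m+1$ non-zero entries. Specialisation does not increase the depth. Indeed, if a tuple has a zero entry we may take it to be $x_0$, and then all its zero entries remain zero.

So Theorem~\ref{main} transports every identity and every depth reduction along every place. For example, one that holds in $\CL(\Q(t_1,\dots,t_r))$ can be specialised along the Gauss extension of the $p$-adic valuation, and gives one in $\CL(\mathbf F_p(t_1,\dots,t_r))$. No prime has to be excluded, whatever auxiliary functions were used in its proof.

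\begin{cor}\label{split}
Let $F\subset F'$ be infinite fields, and suppose that there is a place from $F'$ to $F$ which is the identity on $F$. Then $\CL(F)\to\CL(F')$ is a split injection of Lie coalgebras, and an element of $\CL_n(F)$ has the same depth over $F$ as over $F'$. This applies to every extension of an algebraically closed field $F$, to $F'=F((t))$, and to the function field of an $F$-variety with a regular $F$-point.
\end{cor}

\begin{proof}
The specialisation is a left inverse, and neither map increases the depth. In the first case the place exists by Chevalley's extension theorem. In the second it is the $t$-adic place. In the third it is the composite of the discrete places given by a regular system of parameters at the point.
\end{proof}

\subsection{Values on regular schemes}
Fix $n\ge2$, and let $Z(F)$ be the kernel of $\delta$ on $\CL_n(F)$. Conjecturally this is the weight $n$ part of $K_{2n-1}(F)_\Q$. In this subsection all residue fields are assumed to be infinite.

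We use the fact, due to \cite{CMRR}, that
\begin{equation}\label{homotopy}
Z(F)\longrightarrow Z(F(u_1,\dots,u_r))\quad\text{is an isomorphism.}
\end{equation}
It suffices to treat $r=1$. Then $\Sp_{u\to0}$ is a left inverse. Given $\xi\in Z(F(u))$, extend scalars to $F(s)$. By the definition of $\CR_n(F(s))$ we have $\Sp_{u\to s}\xi=\Sp_{u\to0}\xi$, and the left hand side is $\xi$ with its variable renamed. This gives surjectivity.

\subsubsection{The value at a regular local ring}
Let $(\CO,\fm)$ be a regular local ring of dimension $d$, with fraction field $K$ and residue field $k$, and let $\xi\in Z(K)$. For $d\ge1$, the $\fm$-adic order $\ord_\CO$ is a discrete valuation on $K$ with residue field $k(u_1,\dots,u_{d-1})$. By Theorem~\ref{main} and \eqref{homotopy}, $\Sp_{\ord_\CO}\xi$ comes from a unique element
$$\xi(\CO)\in Z(k),$$
which we call the {\em value} of $\xi$. For $d=0$ we put $\xi(\CO)=\xi$. For $x\in\fm\setminus\fm^2$, let $\Sp_x$ be the specialisation at the discrete valuation ring $\CO_{(x)}$. Its residue field is the fraction field of the regular local ring $\CO/x$.

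\begin{prop}\label{value}
We have $\xi(\CO)=(\Sp_x\xi)(\CO/x)$. Consequently
$$\xi(\CO)=\Sp_{x_d}\cdots\Sp_{x_1}\xi$$
for every regular system of parameters $x_1,\dots,x_d$.
\end{prop}

\begin{proof}
The second claim follows from the first by induction. For $d=1$ the first claim is the definition.

\smallskip
1. {\em Dimension two.} Write $\xi=\sum_ic_i\langle f_i\rangle$ with $f_i\in K^n$. Consider $\CO$ together with all the local rings at closed points obtained from it by successive blow-ups of closed points. Call such a ring a {\em base point} if, for some $i$, the fractional ideal generated in it by the entries of $f_i$ is not principal. On a regular surface, a non-zero ideal becomes invertible after finitely many blow-ups of closed points (Zariski; see \cite{Sta}). So there are finitely many base points, and we use induction on their number.

If $\CO$ is not a base point, we can scale each $f_i$ so that its entries lie in $\CO$ and one of them is a unit. Then both sides equal $\sum_ic_i\langle f_i\bmod\fm\rangle$.

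Otherwise write $\fm=(x,y)$, and let $\CO'$ be the localisation of $\CO[x/y]$ at $(y,x/y)$. It is regular of dimension two, has residue field $k$, and has fewer base points than $\CO$. Its parameter $x/y$ satisfies $\CO'_{(x/y)}=\CO_{(x)}$ and $\CO'/(x/y)=\CO/x$. Its parameter $y$ defines the valuation $\ord_\CO$, and $\CO'/y=k[u]_{(u)}$. Applying the induction hypothesis to both parameters gives
$$(\Sp_x\xi)(\CO/x)=\xi(\CO')=\Sp_{u\to0}\Sp_{\ord_\CO}\xi=\xi(\CO).$$

\smallskip
2. {\em Higher dimension.} Let $x,y,z_1,\dots,z_{d-2}$ be a regular system of parameters. Let $\CO'$ be the localisation of $\CO[x/y,z_1/y,\dots,z_{d-2}/y]$ at the prime $(y,x/y)$. It is regular of dimension two, and its residue field $k'$ is purely transcendental over $k$. As before, $y$ defines $\ord_\CO$ and $\CO'_{(x/y)}=\CO_{(x)}$, while $\CO'/(x/y)$ is now the valuation ring of $\ord_{\CO/x}$. Step 1, applied to both parameters of $\CO'$, gives
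$$\Sp_{\ord_{\CO/x}}\Sp_x\xi=\xi(\CO')=\Sp_{x/y}\Sp_{\ord_\CO}\xi\qquad\text{in }Z(k').$$
The left hand side is the image of $(\Sp_x\xi)(\CO/x)$, and the right hand side is the image of $\xi(\CO)$. We conclude by \eqref{homotopy}.
\end{proof}

\subsubsection{Pull-backs}
For an integral regular Noetherian scheme $X$, write $Z(X)$ for the group $Z$ of its function field. For $\xi\in Z(X)$ and $x\in X$, put $\xi(x)=\xi(\CO_{X,x})\in Z(k(x))$. Given a morphism $f:Y\to X$ of such schemes, let $\eta$ be the generic point of $Y$, and define $f^*\xi\in Z(Y)$ to be the image of $\xi(f(\eta))$.

\begin{thm}\label{pullback}
Let $f:Y\to X$ be of finite type. For every $y\in Y$, the value $(f^*\xi)(y)$ is the image of $\xi(f(y))$ in $Z(k(y))$. Hence $X\mapsto Z(X)$ is a contravariant functor for morphisms of finite type.
\end{thm}

\begin{proof}
If the first claim holds for $f$, then $(f\circ g)^*=g^*f^*$ for every $g$, as one sees by taking $y$ to be the image of the generic point under $g$. So the first claim is stable under composition, and it implies the second. It is local on $X$ and $Y$, so it suffices to treat closed immersions and projections $X\times\AA^N\to X$.

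For a closed immersion, put $\CO=\CO_{X,y}$ and $\CO_{Y,y}=\CO/\fp$. As both rings are regular, there is a regular system of parameters $x_1,\dots,x_d$ of $\CO$ with $\fp=(x_1,\dots,x_r)$. Proposition~\ref{value}, applied to $\CO_\fp$, gives $f^*\xi=\Sp_{x_r}\cdots\Sp_{x_1}\xi$. Applied to $\CO/\fp$ and to $\CO$, it then gives $(f^*\xi)(y)=\xi(y)$.

For a projection, put $x=f(y)$. A regular system of parameters of $\CO_{X,x}$ extends to one of $\CO_{Y,y}$, because $f$ is flat with regular fibres. Specialising $f^*\xi$ along the parameters of $\CO_{X,x}$ gives the image of $\xi(x)$ in $Z(k(x)(t_1,\dots,t_N))$. The remaining places are trivial on $k(x)$, so they send this element to the image of $\xi(x)$ in $Z(k(y))$.
\end{proof}

The definition of $\CL(F)$ declares closed families to be constant only when they are parametrised by $\PP^1$. The theorem shows that constancy follows for other parameter spaces.

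\begin{cor}
\begin{enumerate}
\item Let $X$ be a smooth $F$-variety and $\xi\in Z(X)$. Then $P\mapsto\xi(P)$ is constant on each $R$-equivalence class of $X(F)$. If $X$ is retract rational, then $Z(X)=Z(F)$.
\item Let $\CO$ be a discrete valuation ring with valuation $\nu$, fraction field $K$ and algebraically closed residue field $k$. Let $C$ be a smooth projective curve over $K$ with a regular proper model $\CX$ whose special fibre is connected and has only rational components. Then
$$\Sp_\nu\xi(P)=\Sp_\nu\xi(Q)\quad\text{in }\CL_n(k)$$
for all $\xi\in Z(C)$ and all $P,Q\in C(K)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The pull-back of $\xi$ to an open subset of $\PP^1_F$ is constant by \eqref{homotopy}. By Theorem~\ref{pullback} this gives the first claim. If $X$ is retract rational, the identity of a dense open subset of $X$ factors through an open subset $V$ of an affine space. Then the identity of $Z(X)$ factors through $Z(V)=Z(F)$, so $Z(F)\to Z(X)$ is surjective. It is injective by Corollary~\ref{split}, since $V$, and hence $X$, has an $F$-point.

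(2) We have $Z(C)=Z(\CX)$. Each component of the special fibre is the image of a morphism $\PP^1_k\to\CX$. By \eqref{homotopy} and Theorem~\ref{pullback}, $\xi$ takes a single value on the closed points of that component. By connectedness it takes a single value on all closed points of the special fibre. A point $P\in C(K)$ extends to a section $\Spec\CO\to\CX$, and Theorem~\ref{pullback}, applied to this section, identifies $\Sp_\nu\xi(P)$ with that value.
\end{proof}

\section{Appendix: Compatibility with the cobracket}
For discrete valuations and $W=F^\times_\Q$, Lemma~\ref{commutes} is proved in \cite[\S2.2]{CMRR}, following \cite[Lemma~2.1]{MR}. Their pairing of terms works for every place, as we now check.

\begin{proof}[Proof of Lemma~\ref{commutes}]
It suffices to consider a non-constant tuple $x=(x_0,\dots,x_n)$ with $n\ge2$. After a translation and a rescaling, the $x_i$ lie in $\CO$ and do not all have the same residue. Then $\Sp_\varphi x=\bar x$, where the bar is applied to each entry.

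Call a factor in \eqref{cobracket} {\em small} if all its entries have the same residue. If a factor $p$ is not small, then $\Sp_\varphi p=\bar p$. This holds in weight one as well, since the difference of the two entries is then a unit. If $p$ is small, then $\bar p=0$. The two factors of a term share the entry $x_j$ and together contain all the entries, so they cannot both be small. Hence
$$\big({\textstyle\bigwedge^2}\Sp_\varphi\big)(\delta x)-\delta\bar x$$
is the sum of the specialisations of the terms with exactly one small factor.

Up to cyclic permutation, every factor is an arc $p=(x_j,\dots,x_{j+i})$ with $1\le i\le n-1$. Each arc of indices occurs in exactly two terms of \eqref{cobracket}, namely those labelled by $(j,i)$ and by $(j+i,n-i)$:
$$p\wedge(x_j,x_{j+i+1},\dots,x_{j+n})\qquad\text{and}\qquad(x_{j+i},x_{j+i+1},\dots,x_{j+n})\wedge p.$$
If $p$ is small, then $\bar x_j=\bar x_{j+i}$, so the two other factors have the same specialisation $q$. The two terms contribute $\Sp_\varphi p\wedge q+q\wedge\Sp_\varphi p=0$, whatever the value of $\Sp_\varphi p$. This proves both statements.
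\end{proof}

\end{document}
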